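\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{bthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{The rank of Ulrich bundles on very general abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification}: Primary 14J60. Secondary 14K05, 14M10.}

\begin{abstract}
Let $r$ be the rank of an Ulrich bundle on a very general polarized abelian variety of dimension $n \ge 2$ and type $(d_1,\ldots,d_n)$. We prove that $r \ge 2\lfloor n/2 \rfloor$ and that every prime $p \le n$ divides $(n+1)d_{n-1}r$, and we determine exactly which ranks are topologically possible. The first bound comes from a general criterion, which also gives $r \ge 2\lfloor (n-1)/2 \rfloor$ on every smooth non-linear complete intersection of dimension $n$, whatever its codimension and degrees.
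\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ and let $H$ be a very ample divisor. A nonzero vector bundle $\E$ is Ulrich for $(X,H)$ if the twists $\E(-H),\ldots,\E(-nH)$ have no cohomology. Eisenbud and Schreyer \cite{es} asked whether such bundles always exist and how small their rank can be. The first question now has a negative answer in general \cite{an}. The second asks for the Ulrich complexity of $(X,H)$ in the sense of \cite{bes}, and it is open for most varieties of dimension at least three.

Abelian varieties are a basic example. Elliptic curves have Ulrich line bundles, and Beauville \cite{b1} proved that every polarized abelian surface has an Ulrich bundle of rank $2$. In any dimension, a Segre product of elliptic curves has an Ulrich line bundle \cite[Prop.~2.6]{es}. One may therefore ask whether rank $2$, or at least a rank independent of $n$, is enough for all abelian varieties, possibly after replacing $H$ by a large multiple. We know of no earlier lower bound for abelian varieties that grows with $n$.

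The answer is negative for every type of polarization. We say that $(X,H)$ is \emph{cyclic} if, for all $k$, every algebraic class in $H^{2k}(X,\Q)$ is a multiple of $H^k$. A very general polarized abelian variety of any given type is cyclic, by a theorem of Mattuck \cite{m}, \cite[\S 17.4]{bl}. Let $e_k$ be the $k$-th elementary symmetric function of the numbers $1,2,\ldots,n$. Our main result is the following.

\begin{bthm}
\label{abelian}
Let $A$ be an abelian variety of dimension $n \ge 2$ and let $H$ be a very ample divisor of type $(d_1,\ldots,d_n)$. Assume that $(A,H)$ is very general or, more generally, cyclic. If there is an Ulrich bundle of rank $r$ for $(A,H)$, then:
\begin{itemize}
\item[(i)] $r \ge 2\lfloor n/2 \rfloor$.
\item[(ii)] $\binom{n}{k}$ divides $r\,d_1\cdots d_k\,e_k$ for $1 \le k \le n-1$.
\item[(iii)] Every prime $p \le n$ divides $(n+1)\,d_{n-1}\,r$.
\end{itemize}
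Conversely, if an integer $r$ satisfies {\rm (i)} and {\rm (ii)}, then $A$ carries a topological complex vector bundle of rank $r$ with the Chern character that an Ulrich bundle of rank $r$ must have.
\end{bthm}

By (iii) and the prime number theorem, $r \ge e^{n-o(n)}/d_{n-1}$. The rank is therefore exponential in $n$ when $H$ is a fixed multiple of a principal polarization. The same holds for the type $(1,\ldots,1,d)$, which is very ample on a general $A$ when $d>2^n$ \cite{dhs}. For this type and $n=2,3,4,5,6,7$, condition (ii) says that $r$ is divisible by $2,3,6,10,60,105$ respectively.

Conditions (ii) and (iii) come from integrality. Arguments of this kind go back to \cite[Cor.~5.3]{es} for Veronese varieties; see also \cite{lt, k}. They give nothing once $H$ is sufficiently divisible, and the point of (i) is that it holds for all $H$. We do not determine the Ulrich complexity of $A$. However, by the last assertion of the theorem, a better lower bound cannot come from the topology of vector bundles alone.

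To prove (i) we show that a certain Chern class of a rational twist of the bundle is nonzero. The Chern classes in question are complicated, but their sign can be read from a product expansion of the Chern character. This leads to the next statement, in which abelian varieties play no role.

\begin{bthm}
\label{criterion}
Let $X$ be a smooth projective variety of dimension $n$ and let $H$ be an ample divisor. Let $\mu \in \R$ and let $\lambda_1,\lambda_2,\ldots$ be non-negative real numbers with $0<\sum_\nu \lambda_\nu<\infty$. If $\E$ is a topological complex vector bundle of rank $r \ge 1$ on $X$ such that
$$\ch(\E)=r\,e^{\mu H}\prod_{\nu \ge 1}\frac{1}{1+\lambda_\nu H^2} \quad \hbox{in } H^*(X,\R),$$
then $r \ge 2\lfloor n/2 \rfloor$.
\end{bthm}

The criterion also applies to complete intersections, where Ulrich bundles always exist \cite{hub}. Here Lopez and Raychaudhury used Chern class computations to exclude the ranks $r \le 3$ under assumptions on dimension and generality, both for $\OO_X(1)$ \cite{lr1} and for its multiples \cite{lr2}. For hypersurfaces, a bound of order $\sqrt n$ was given in \cite{bes} and a linear one in \cite{lrt}. In higher codimension, the divisibility theorem of \cite{lt} requires a prime, small with respect to $n$, that divides exactly one of the degrees. We obtain a bound that depends only on the dimension.

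\begin{bthm}
\label{ci}
Let $X$ be a smooth projective variety of dimension $n \ge 2$ and let $H$ be a very ample divisor.
\begin{itemize}
\item[(i)] Suppose that $X \subset \PP^{n+s}$ is a complete intersection with hyperplane class $H$. Let $a \ge 1$ and exclude the case $a=\deg X=1$. Then every Ulrich bundle for $(X,aH)$ has rank at least $2\lfloor (n-1)/2 \rfloor$, and at least $2\lfloor n/2 \rfloor$ if $(X,H)$ is cyclic.
\item[(ii)] Suppose that $(X,H)$ is cyclic. Then there is an integer $a_0$ such that, for $a \ge a_0$, every Ulrich bundle for $(X,aH)$ has rank at least $2\lfloor n/2 \rfloor$.
\end{itemize}
\end{bthm}

The first bound in (i) is attained for $3 \le n \le 6$ by the spinor bundles on quadrics, which have rank $2^{\lfloor (n-1)/2 \rfloor}$ (see \cite{b2}).

\section{Preliminaries}

\subsection{Notation and conventions}

All varieties are irreducible and defined over $\mathbb C$. A divisor and its cohomology class are denoted by the same letter. The type $(d_1,\ldots,d_n)$ of a polarization is normalized so that $d_i$ divides $d_{i+1}$.

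The coefficient of $u^k$ in a power series $P$ is written $[u^k]P$. We set
$$\tau(t)=\frac{t}{1-e^{-t}} \qquad \hbox{and} \qquad \sigma(t)=\frac{\sinh(t/2)}{t/2},$$
so that $\tau(t)=e^{t/2}/\sigma(t)$. Euler's product for the hyperbolic sine gives, for every integer $b \ge 1$,
\begin{equation}
\label{euler}
\frac{1}{\sigma(t)}=\prod_{\nu \ge 1}\Big(1+\frac{t^2}{4\pi^2\nu^2}\Big)^{-1}
\qquad \hbox{and} \qquad
\frac{\sigma(t)}{\sigma(bt)}=\prod_{\nu \ge 1,\ b \nmid \nu}\Big(1+\frac{b^2t^2}{4\pi^2\nu^2}\Big)^{-1}.
\end{equation}
These products converge uniformly near $t=0$, hence coefficientwise. The second one is empty only for $b=1$.

\subsection{Chern classes above the rank}

The following numbers measure the obstruction that we will use.

\begin{defi}
\label{gamma}
Let $F(u)=\sum_{j \ge 0}f_ju^j \in \R[[u]]$ with $f_0=1$. For integers $k,r \ge 1$ we set
$$B_F(u)=\sum_{j \ge 1}\frac{(2j)!\,f_j}{j}\,u^j \qquad \hbox{and} \qquad \gamma_k(F,r)=[u^k]\exp\Big(-\frac r2\,B_F(u)\Big).$$
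\end{defi}

Note that $\gamma_k(F,r)$ is a polynomial in $r,f_1,\ldots,f_k$.

\begin{lemma}
\label{newton}
Let $X$ be a smooth projective variety of dimension $n$ and let $H$ be an ample divisor. Let $\E$ be a topological complex vector bundle of rank $r \ge 1$ with $\ch(\E)=r\,e^{\mu H}F(-H^2)$, where $\mu \in \R$ and $F$ is as in Definition \ref{gamma}. Then $\gamma_k(F,r)=0$ whenever $r<2k \le n$.
\end{lemma}

\begin{proof}
We work in the real cohomology ring of the flag bundle of $\E$, which contains $H^*(X,\R)$. Let $x_1,\ldots,x_r$ be the Chern roots of $\E$, and set $y_i=x_i-\mu H$ and $p_m=\sum_i y_i^m$. The hypothesis reads $\sum_i e^{y_i}=rF(-H^2)$. Thus $p_m=0$ for $m$ odd, and $p_{2j}=r\,(2j)!\,f_j\,(-H^2)^j$. Therefore
$$\prod_{i=1}^r(1+y_i)=\exp\Big(\sum_{m \ge 1}(-1)^{m-1}\frac{p_m}{m}\Big)=\exp\Big(-\frac r2\,B_F(-H^2)\Big).$$
Compare the components in cohomological degree $4k$. On the left we get $0$, because $r<2k$. On the right we get $(-1)^k\gamma_k(F,r)H^{2k}$, and $H^{2k} \ne 0$ because $2k \le n$.
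\end{proof}

\section{The Chern character of an Ulrich bundle}

We use two standard facts about an Ulrich bundle $\E$ of rank $r$ for $(X,H)$, where $\dim X=n$ (see \cite{es, b2}). First, if $n \ge 2$, the restriction of $\E$ to a smooth member of $|H|$ is again Ulrich. Second, the Hilbert polynomial of $\E$ vanishes at $-1,\ldots,-n$, so that
\begin{equation}
\label{hilb}
\chi(\E(\ell H))=\frac{rH^n}{n!}(\ell+1)\cdots(\ell+n).
\end{equation}
In the cyclic case this polynomial determines the Chern character. For complete intersections, compare \cite[Lemma 4.1]{lt}.

\begin{lemma}
\label{chern}
Assume that $(X,H)$ is cyclic and let $\E$ be an Ulrich bundle of rank $r$ for $(X,H)$. Then
$$\ch(\E)\td(X)=r\,\tau(H)^{n+1}.$$
\end{lemma}

\begin{proof}
The class $\ch(\E)\td(X)$ is algebraic, so it equals $\sum_{k=0}^n q_kH^k$ for some $q_k \in \Q$. Write $\tau(t)^{n+1}=\sum_k q'_kt^k$. The Riemann--Roch theorem on $X$ and on $\PP^n$ gives
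$$\chi(\E(\ell H))=H^n\sum_{k=0}^n q_k\frac{\ell^{n-k}}{(n-k)!} \qquad \hbox{and} \qquad \frac{(\ell+1)\cdots(\ell+n)}{n!}=\sum_{k=0}^n q'_k\frac{\ell^{n-k}}{(n-k)!}.$$
By \eqref{hilb} we conclude that $q_k=rq'_k$ for $0 \le k \le n$.
\end{proof}

The second identity in this proof also shows that
\begin{equation}
\label{beta}
\beta_k:=k!\,[t^k]\,\tau(t)^{n+1}=e_k\Big/\binom nk \qquad \hbox{for } 0 \le k \le n.
\end{equation}

\section{The criterion and complete intersections}

We now prove Theorems \ref{criterion} and \ref{ci}. Both rest on the sign computation in Proposition \ref{sign} of the appendix.

\begin{proof}[Proof of Theorem \ref{criterion}]
Set $F(u)=\prod_\nu(1-\lambda_\nu u)^{-1}$ and $k=\lfloor n/2 \rfloor$, so that $\ch(\E)=r\,e^{\mu H}F(-H^2)$. If $r<2k$, then $\gamma_k(F,r)=0$ by Lemma \ref{newton}, while $\gamma_k(F,r)<0$ by Proposition \ref{sign}. Hence $r \ge 2k$.
\end{proof}

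\begin{proof}[Proof of Theorem \ref{ci}]
Let $\E$ be an Ulrich bundle of rank $r$ for $(X,aH)$.

We begin with (i). Let $b_1,\ldots,b_s$ be the degrees of the equations of $X$, and assume first that $(X,H)$ is cyclic. The Euler sequence and the normal bundle sequence give
$$\td(X)=\tau(H)^{n+s+1}\prod_{i=1}^s\tau(b_iH)^{-1}.$$
Applying Lemma \ref{chern} to $(X,aH)$, we find
$$\ch(\E)=r\,e^{\mu H}\Big(\frac{\sigma(H)}{\sigma(aH)}\Big)^{n+1}\prod_{i=1}^s\frac{\sigma(H)}{\sigma(b_iH)}, \qquad \hbox{where } 2\mu=(n+1)(a-1)+\sum_{i=1}^s(b_i-1).$$
At least one of $a,b_1,\ldots,b_s$ is greater than $1$. So, by \eqref{euler}, this Chern character has the form required in Theorem \ref{criterion}, and $r \ge 2\lfloor n/2 \rfloor$.

If $n$ is odd, then $H^{2k}(X,\Q)=\Q H^k$ for all $k$, by the Lefschetz hyperplane theorem and Poincar\'e duality. Thus $(X,H)$ is cyclic and $r \ge n-1$. If $n=2$, the first bound in (i) is trivial. If $n \ge 4$ is even, let $Y \in |aH|$ be a general member. It is a smooth complete intersection of odd dimension $n-1$ and of degree $a\deg X \ge 2$, and $\E_{|Y}$ is Ulrich for $(Y,aH_{|Y})$. The odd case gives $r \ge n-2$. This proves (i).

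We turn to (ii). The class $e^{-c_1(X)/2}\td(X)$ is the product of the even series $1/\sigma$ evaluated at the Chern roots of $T_X$. Since $(X,H)$ is cyclic, there are $\kappa \in \Q$ and $G \in \Q[u]$ with $G(0)=1$ such that $\td(X)^{-1}=e^{\kappa H}G(-H^2)$. Define $F$ by $F(-t^2)=\sigma(t)^{-n-1}$ and set $L=aH$. Lemma \ref{chern} gives
$$\ch(\E)=r\,e^{\mu L}F_a(-L^2), \qquad \hbox{where } F_a(u)=F(u)\,G(u/a^2) \hbox{ and } \mu=\frac{n+1}{2}+\frac{\kappa}{a}.$$
Let $k=\lfloor n/2 \rfloor$. By \eqref{euler} and Proposition \ref{sign}, we have $\gamma_k(F,j)<0$ for $1 \le j \le 2k-1$. As $a \to \infty$, the series $F_a$ converges coefficientwise to $F$. Hence there is $a_0$, depending only on $(X,H)$, such that $\gamma_k(F_a,j)<0$ for $a \ge a_0$ and $1 \le j \le 2k-1$. For these $a$, Lemma \ref{newton} forces $r \ge 2k$.
\end{proof}

\section{Proof of Theorem \ref{abelian}}

We need two facts on the topology of an abelian variety $A$ of dimension $n$. The first is that the Chern character is an isomorphism
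\begin{equation}
\label{ktheory}
\ch: K^0_{\rm top}(A) \longrightarrow H^{\rm ev}(A,\Z).
\end{equation}
Indeed, the analogous statement for $K^0 \oplus K^1$ holds for a circle by Bott periodicity, and it passes to products of circles by the K\"unneth formula (see \cite{at}).

For the second, let $H$ be of type $(d_1,\ldots,d_n)$. There is a basis $x_1,y_1,\ldots,x_n,y_n$ of $H^1(A,\Z)$ with $H=\sum_i d_i\,x_i \wedge y_i$. Then
$$\frac{H^k}{k!}=\sum_{i_1<\ldots<i_k}d_{i_1}\cdots d_{i_k}\ x_{i_1}\wedge y_{i_1}\wedge\ldots\wedge x_{i_k}\wedge y_{i_k}.$$
The greatest common divisor of the coefficients is $d_1\cdots d_k$. Therefore, for $q \in \Q$ and $1 \le k \le n$,
\begin{equation}
\label{integral}
q\,\frac{H^k}{k!} \in H^{2k}(A,\Z) \quad \hbox{if and only if} \quad q\,d_1\cdots d_k \in \Z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{abelian}]
Let $\E$ be an Ulrich bundle of rank $r$ for $(A,H)$ and set $\mu=\frac{n+1}{2}$. Since $\td(A)=1$, Lemma \ref{chern} and \eqref{beta} show that $\ch(\E)$ is the class
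\begin{equation}
\label{cha}
r\,\tau(H)^{n+1}=r\,e^{\mu H}\sigma(H)^{-n-1}=r\sum_{k=0}^n\beta_k\frac{H^k}{k!}.
\end{equation}

By \eqref{euler}, Theorem \ref{criterion} applies, with each of the numbers $1/(4\pi^2\nu^2)$ repeated $n+1$ times. This gives (i).

We have $\beta_0=1$ and $\beta_n=n!$. So, by \eqref{beta} and \eqref{integral}, the class \eqref{cha} is integral if and only if (ii) holds. Thus (ii) follows from \eqref{ktheory}.

Next, let $p \le n$ be a prime and let $\Z_{(p)}$ be the localization of $\Z$ at $p$. We have
$$\frac{1}{\tau(t)}=\sum_{j \ge 0}\frac{(-t)^j}{(j+1)!} \equiv U(t)+\frac{(-t)^{p-1}}{p!} \pmod{t^p},$$
where $U \in \Z_{(p)}[t]$ and $U(0)=1$. Raising to the power $-n-1$, we get
$$\tau(t)^{n+1} \equiv U(t)^{-n-1}-(n+1)\frac{(-t)^{p-1}}{p!} \pmod{t^p}.$$
Since $U^{-n-1} \in \Z_{(p)}[[t]]$, it follows that $\beta_{p-1} \in \pm\frac{n+1}{p}+\Z_{(p)}$. By (ii), the number $r\,d_1\cdots d_{p-1}\,\beta_{p-1}$ is an integer, so $p$ divides $(n+1)\,r\,d_1\cdots d_{p-1}$. Each of $d_1,\ldots,d_{p-1}$ divides $d_{n-1}$, and (iii) follows.

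Conversely, let $r$ satisfy (i) and (ii). The class \eqref{cha} is then integral, so by \eqref{ktheory} it equals $\ch(\xi)$ for some $\xi \in K^0_{\rm top}(A)$ of rank $r$. As $A$ has real dimension $2n$, every class of rank at least $n$ is represented by a vector bundle. This settles the case $r \ge n$.

It remains to consider $n$ odd and $r=n-1$. Let $\F$ be a bundle of rank $n$ representing $\xi+1$. We claim that $c_n(\F)=0$. By Newton's identities, there are complex numbers $z_1,\ldots,z_{n-1}$ such that
$$\sum_{i=1}^{n-1}e^{z_it} \equiv r\,\sigma(t)^{-n-1} \pmod{t^n}.$$
The right-hand side is even, so the odd power sums of the $z_i$ of degree less than $n$ vanish. Hence all their odd elementary symmetric functions vanish, and the multiset $\{z_i\}$ is invariant under $z \mapsto -z$. In particular $\sum_i z_i^n=0$, and the congruence holds modulo $t^{n+1}$. Thus $\ch(\xi)=\sum_i e^{(\mu+z_i)H}$ in $H^*(A,\mathbb C)$, and therefore
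$$c(\F)=c(\xi)=\prod_{i=1}^{n-1}\big(1+(\mu+z_i)H\big).$$
This proves the claim, because $H^{2n}(A,\Z)$ is torsion free. Finally, $c_n(\F)$ is the Euler class of $\F$, which on a manifold of real dimension $2n$ is the only obstruction to a nowhere vanishing continuous section. The quotient of $\F$ by such a section is a bundle of rank $n-1$ representing $\xi$.
\end{proof}

\appendix

\section{The sign of the coefficients $\gamma_k$}

Throughout the appendix, $\lambda_1,\lambda_2,\ldots$ are non-negative real numbers with $0<\sum_\nu\lambda_\nu<\infty$, and
$$F(u)=\prod_{\nu \ge 1}\frac{1}{1-\lambda_\nu u}=\sum_{j \ge 0}f_ju^j.$$
Thus $f_j$ is the sum of all monomials of degree $j$ in the $\lambda_\nu$, and $0<f_j<\infty$. For $j \ge 1$ we set
$$m_j=(2j)!\,f_j \qquad \hbox{and} \qquad g_j=\frac{(2j)!}{2^j\,j!}=1\cdot3\cdots(2j-1).$$
We first compare these two sequences.

\begin{lemma}
\label{super}
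For all $i,j \ge 1$ we have
$$\frac{m_i\,m_j}{m_{i+j}} \le \frac{g_i\,g_j}{g_{i+j}}.$$
\end{lemma}

\begin{proof}
A monomial of degree $i+j$ has at most $\binom{i+j}{i}$ monomial divisors of degree $i$. Hence $f_if_j \le \binom{i+j}{i}f_{i+j}$. This is the required inequality, since $m_j/g_j=2^j\,j!\,f_j$.
\end{proof}

The next estimate no longer involves the $\lambda_\nu$.

\begin{lemma}
\label{gauss}
For all $j \ge 2$ we have
$$\sum_{i=1}^{j-1}\frac{g_i\,g_{j-i}}{i} \le \frac{g_j}{j}.$$
\end{lemma}

\begin{proof}
Set $v_i=g_i/i$, so that $v_1=1$, $v_2=\frac32$, $v_3=5$ and $v_4=\frac{105}{4}$. The left-hand side is
$$S_j=\sum_{i=1}^{j-1}(j-i)\,v_iv_{j-i}=\frac j2\sum_{i=1}^{j-1}v_iv_{j-i},$$
and we must show that $S_j \le v_j$. This holds for $j \le 4$, because $S_2=1$, $S_3=\frac92$ and $S_4=\frac{49}{2}$.

Let $j \ge 5$. The ratio $v_{i+1}/v_i=\frac{i(2i+1)}{i+1}$ increases with $i$, so $v_iv_{j-i} \le v_2v_{j-2}$ for $2 \le i \le j-2$. Moreover
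$$\frac{v_{j-1}}{v_j}=\frac{j}{(j-1)(2j-1)} \qquad \hbox{and} \qquad \frac{v_{j-2}}{v_j}=\frac{j}{(j-2)(2j-1)(2j-3)}.$$
It follows that
$$\frac{S_j}{v_j} \le \frac j2\cdot\frac{2v_{j-1}+\frac32(j-3)v_{j-2}}{v_j} \le \frac{j^2}{(j-1)(2j-1)}+\frac{3j^2}{4(2j-1)(2j-3)}.$$
Both terms on the right decrease with $j$. For $j=5$ their sum is $\frac{25}{36}+\frac{75}{252}=\frac{250}{252}<1$.
\end{proof}

We can now determine the sign.

\begin{prop}
\label{sign}
If $1 \le r<2k$, then $\gamma_k(F,r)<0$.
\end{prop}

\begin{proof}
Write $B=B_F=\sum_{j \ge 1}\frac{m_j}{j}u^j$. For power series $P$ and $Q$, write $P \preceq Q$ if all coefficients of $Q-P$ are non-negative. For $j \ge 2$, Lemmas \ref{super} and \ref{gauss} give
$$[u^j]\,(B\cdot uB')=\sum_{i=1}^{j-1}\frac{m_i\,m_{j-i}}{i} \le \frac{m_j}{g_j}\sum_{i=1}^{j-1}\frac{g_i\,g_{j-i}}{i} \le \frac{m_j}{j}.$$
The series $B\cdot uB'$ has no terms of degree less than $2$, so $B\cdot uB' \preceq B$. Since $B$ has non-negative coefficients, we may multiply this inequality by $(\ell+1)B^{\ell-1}$ for any $\ell \ge 1$, and we get
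$$u\,(B^{\ell+1})' \preceq (\ell+1)\,B^\ell.$$
Taking the coefficient of $u^k$ yields
\begin{equation}
\label{powers}
k\,[u^k]B^{\ell+1} \le (\ell+1)\,[u^k]B^\ell.
\end{equation}
Now set
$$w_\ell=\frac{(r/2)^\ell}{\ell!}\,[u^k]B^\ell.$$
These numbers are non-negative, with $w_1>0$ and $w_\ell=0$ for $\ell>k$. By \eqref{powers} we have $w_{\ell+1} \le \frac{r}{2k}\,w_\ell$, and $\frac{r}{2k}<1$. Expanding the exponential in Definition \ref{gamma}, we conclude that
$$\gamma_k(F,r)=-(w_1-w_2)-(w_3-w_4)-\ldots \le -\Big(1-\frac{r}{2k}\Big)w_1<0.$$
\end{proof}

\end{document}
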